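\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{On the frame sets of B-splines at irrational density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig conjectured that the B-spline $B_N$ generates a Gabor frame along $a\Z\times b\Z$ whenever $ab<1$, $a<N$ and $b\neq2,3,\dots$. The known counterexamples all have rational density. We prove that, for $a<1$, any failure at irrational density produces a continuous piecewise polynomial family of null vectors of the Ron--Shen matrices. For $N\geq8$ and $b>1$ this gives the conjecture at every irrational density outside an explicit family of arcs, only finitely many of which meet a region $ab\leq1-\delta$. For sheared lattices of irrational density with $a<1$ there is no exception at all, for any order $N\ge2$, unless the normalized shear is a fraction with denominator less than $Nb$. The conjecture is left open on the arcs.
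\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

For $\varphi\in L^2(\R)$, $a,b>0$ and $\sigma\in\R$, consider the Gabor system
\[
\cG_\sigma(\varphi,a,b)=\left\{M_{\ell b+j\sigma}T_{ja}\varphi=e^{2\pi i(\ell b+j\sigma)\cdot}\varphi(\cdot-ja):(\ell,j)\in\Z^2\right\}.
\]
It is a frame for $L^2(\R)$ if $\sum_{\ell,j}|\ip{f}{M_{\ell b+j\sigma}T_{ja}\varphi}|^2$ lies between two fixed positive multiples of $\|f\|_2^2$ for all $f$. Every lattice containing a nonzero point of the frequency axis arises in this way, and the \emph{shear} $\sigma$ matters only modulo $b$. We write $\cF_\sigma(\varphi)$ for the set of $(a,b)\in\R_+^2$ that give a frame. The usual \emph{frame set} is $\cF(\varphi)=\cF_0(\varphi)$.

Few frame sets are known completely. Among them are those of the totally positive functions \cite{TP}, of the first Hermite function \cite{FP}, and of the indicator function of an interval \cite{DS}. This paper concerns the B-splines
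\[
B_N(x)=\frac1{(N-1)!}\sum_{l=0}^N(-1)^l\binom Nl(x-l)_+^{N-1},\qquad N\geq2.
\]
Their frame sets are the subject of one of the problems in \cite{Ch}. Centering $B_N$ at the origin does not change these sets.

Gr\"ochenig \cite{Gr1} conjectured that $\cF(B_N)$ is the set where $ab<1$, $a<N$ and $b\neq2,3,\dots$. Lemvig and Nielsen \cite{LN} disproved this, and further obstructions were found in \cite{Gr2,GS2,Le}. All of these lie on hyperbolas $ab=p/q$, so they leave the conjecture standing for irrational $ab$. In the positive direction, explicit regions and lines in $\cF(B_N)$ were obtained in \cite{AFKO,AKO,CKK,GS1,KS,LN}. In particular, Atindehou, Frederick, Kouagou and Okoudjou \cite{AFKO} found regions in $\cF(B_2)$ with $b>1$ by proving that finite blocks of the Ron--Shen matrix are invertible. The hyperbolas $ab=1/q$ have been settled for $B_2$ \cite{HL,SF}.

The closest earlier work at irrational density is that of Belov and Kulikov \cite{BK}, which builds on \cite{BKL}. They give conditions, satisfied by generic compactly supported windows, that imply the frame property whenever $ab<1$ is irrational and $a$ is less than the length of the support. B-splines cannot satisfy these conditions, since they fail on the lines $b=2,3,\dots$.

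To state our result, put
\begin{align*}
\Omega&:=\{(a,b)\in\R_+^2:\ a<1,\ ab<1,\ ab\notin\Q\},\\
\Omega_\sigma&:=\{(a,b)\in\Omega:\ r\sigma/b\notin\Z\text{ for all integers }1\leq r<Nb\},\\
\Lambda&:=\{(a,b)\in\R_+^2:\ b>1,\ b\notin\Z,\ ab<1,\ ab\notin\Q\}\subset\Omega .
\end{align*}
Let $\Gamma_N$ be the union, over integers $1\leq m\leq N$, $J\geq1$ and $p$, of the arcs
\[
\Gamma_{m,J,p}:=\left\{(a,b)\in\R_+^2:\ |mb-p|=J(1-ab)<1,\ \ \frac1a\leq\frac Jm+\frac2N\right\}.
\]

\begin{thm}\label{thm-main}
Let $N\geq2$ and $\sigma\in\R$.
\begin{enumerate}[\rm(i)]
\item If $N\geq8$, then $\cF_\sigma(B_N)\supset\Lambda\setminus\Gamma_N$.
\item $\cF_\sigma(B_N)\supset\Omega_\sigma$. In particular, $\cG_\sigma(B_N,a,b)$ is a frame whenever $(a,b)\in\Omega$ and $\sigma/b$ is irrational.
\item Let $(a,b)\in\Omega$ with $a$ or $b$ rational. Then $\cG_\sigma(B_N,a,b)$ fails to be a frame if and only if $b$ and $\sigma$ are integers with $\gcd(b,\sigma)>1$.
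\item $\cF(B_N)\supset\{(a,b)\in\Lambda:\ b(1-ab)\geq1\}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $N\geq8$ and $\delta>0$. In the region $b>1$, $ab\leq1-\delta$, Gr\"ochenig's conjecture holds at all irrational densities outside finitely many of the arcs $\Gamma_{m,J,p}$. It holds without exception for $b>1$ and irrational $ab<2/3$.
\end{cor}

Theorem~\ref{thm-main} falls short of the full conjecture at irrational density. We do not decide the points of $\Gamma_N$. For rectangular lattices and $N\leq7$ we obtain only (iii), (iv) and a larger countable family of possible exceptional curves. The range $a\geq1$ is not treated.

The proof has three parts: Theorem~\ref{thm-structure} (the form of an obstruction), Theorem~\ref{thm-shear} (the set $\Omega_\sigma$) and Theorem~\ref{thm-arcs} (the arcs). We first describe the method. Set
\[
\alpha=ab,\quad \eps=1-\alpha,\quad n=N-1,\quad L=Nb,\quad\theta=e^{-2\pi i\sigma/b},
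\]
and rescale the window to
\[
g(t)=n!\,b^nB_N(t/b)=\sum_{l=0}^N(-1)^l\binom Nl(t-lb)_+^n .
\]
The function $g$ is continuous, positive on $(0,L)$ and zero elsewhere. It satisfies $g(L-t)=g(t)$, and $g(t)=t^n$ on $[0,b]$. Also $g(t)\leq t^n$ for all $t\geq0$, because $B_N$ is the $N$-fold convolution of $\chi_{[0,1]}\leq\chi_{[0,\infty)}$. The Ron--Shen matrices \cite{RS} are
\[
P(\xi)=\left[\theta^{jk}g(\xi+j\alpha-k)\right]_{j,k\in\Z},\qquad\xi\in\R .
\]
Apply Parseval's identity in $\ell$ and replace $j$ by $-j$. This gives, for a constant $C>0$,
\begin{equation}\label{eq-RS}
\sum_{\ell,j}|\ip{f}{M_{\ell b+j\sigma}T_{ja}B_N}|^2=C\int_0^{1/b}\|P(bx)f_x\|_2^2\,dx,\qquad f_x=\bigl(f(x-k/b)\bigr)_{k\in\Z}.
\end{equation}
The $P(\xi)$ are uniformly bounded on $\ell^2$ by Schur's test. So the system is a frame as soon as they are uniformly bounded below.

As in \cite{BK,BKL}, the irrationality of $\alpha$ reduces the problem to finding one injective finite block. Instead of computing such a block, we suppose that there is none. We freeze the polynomial piece of $g$ used in each entry and let its argument become a complex variable. The kernel then consists of rational functions. Solving for it from left to right can create poles only to the left of $\xi$, and solving from right to left only to the right of $\xi$. Both kinds of pole contribute with the same sign to the derivative of a continuous periodic function. Hence there are no poles, and the kernel is polynomial. (Averaging a log-determinant over the phase is a familiar device for quasi-periodic cocycles; see \cite{He}.) This is done in Section~\ref{sec2}. Section~\ref{sec3} treats the shear, and Section~\ref{sec4} examines the breakpoints of the polynomial kernel.

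\medskip
{\bf Notation.} From now on $(a,b)\in\Omega$, so that $\alpha<\min(1,b)$. We put $D=\lceil L\rceil$ and $I_k=\{k,\dots,k+D-1\}$. A piecewise polynomial function has finitely many breakpoints in each bounded interval.

\section{Every obstruction in $\Omega$ is piecewise polynomial}\label{sec2}

This section is devoted to the following result.

\begin{thm}\label{thm-structure}
Suppose that $\cG_\sigma(B_N,a,b)$ is not a frame. Then there is an integer $d\geq0$ with the following property. Let $\cV$ be the space of sequences $c=(c_k)_{k\in\Z}$ of continuous piecewise polynomial functions of degree at most $d$ such that
\[
P(\xi)c(\xi)=0\qquad\text{for all }\xi\in\R .
\]
Then $1\leq\dim\cV<Nb$. Moreover, for $c\in\cV$, each real number is a breakpoint of only finitely many $c_k$.
\end{thm}

A \emph{site} is a symbol $s=\xi^+$ or $s=\xi^-$ with $\xi\in\R$. Let $g_{t^+}$ and $g_{t^-}$ be the polynomials that agree with $g$ just to the right and just to the left of $t$. The \emph{frozen matrix} at $\xi^\pm$ is
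\[
P(\xi^\pm;w)=\left[\theta^{jk}g_{(\xi+j\alpha-k)^\pm}(w+j\alpha-k)\right]_{j,k\in\Z}.
\]
Its entries are polynomials in $w$ of degree at most $n$, and we record three properties.

First, $P(\xi^\pm;\xi)=P(\xi)$, because $g$ is continuous.

Second, $P(\xi^+;w)$ and $P(\xi^-;w)$ differ only in the \emph{knot rows} of $\xi$. These are the $j$ with $\xi+j\alpha\in\Z+\{0,b,\dots,Nb\}$. Since $\alpha$ is irrational, there are at most $N+1$ of them.

Third,
\begin{equation}\label{eq-cov}
\begin{split}
P((\xi+\alpha)^\pm;w+\alpha)_{j,k}&=\theta^{-k}P(\xi^\pm;w)_{j+1,k},\\
P((\xi+1)^\pm;w+1)_{j,k}&=\theta^{j}P(\xi^\pm;w)_{j,k-1}.
\end{split}
\end{equation}

We call an object attached to sites \emph{piecewise constant} if it is constant between consecutive points of a locally finite subset of $\R$, with its values at $\xi^\pm$ being the one-sided limits. For a finite interval $E$ of rows, let $P_E(s;w)$ be the block formed by these rows and by the columns that have a nonzero entry in one of them. Each such block is piecewise constant.

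Let $K(s)$ be the kernel of $P(s;w)$ in $\C(w)^\Z$. Fix $\eta>0$ with $\alpha+\eta<\min(1,b)$, and let $s=\xi^\pm$. For each $k$ there is a row $j$ with $t=\xi+j\alpha-k\in[\eta,\eta+\alpha)$. There is also a row $j'$ with $t'=L-(\xi+j'\alpha-k)\in[\eta,\eta+\alpha)$. Up to unimodular factors these two rows read
\begin{align}
(w-\xi+t)^n\,c_k&=\sum_{h=1}^{D-1}u_h(w)\,c_{k-h},\label{eq-fwd}\\
(w-\xi-t')^n\,c_k&=\sum_{h=1}^{D-1}u'_h(w)\,c_{k+h},\label{eq-bwd}
\end{align}
where $u_h,u_h'$ are polynomials of degree at most $n$. Thus an element of $K(s)$ is determined by any $D-1$ consecutive entries. The leading coefficients do not vanish at $w=\xi$, so the same is true of every numerical solution of $P(\xi)c=0$.

The main step is the following.

\begin{prop}\label{prop-nopoles}
Let $s$ be a site, $c\in K(s)$ and $w_0\in\C$. If the entries of $c$ indexed by some $I_k$ have no pole at $w_0$, then no entry of $c$ has a pole at $w_0$.
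\end{prop}

We begin with two lemmas. Let $r$ be the minimum of $\dim_{\C(w)}\ker P_E(s;w)$ over all sites $s$ and all finite intervals $E$.

\begin{lemma}\label{lem-finite}
There is an integer $R$ such that restriction $K(s)\to\ker P_E(s;w)$ is an isomorphism for every site $s$ and every interval $E$ with at least $R$ rows. Moreover $\dim K(s)=r<Nb$, and the restriction of $K(s)$ to any finite set of columns is piecewise constant.
\end{lemma}

\begin{proof}
Since $\alpha<1$, adding a row at either end of $E$ adds at most one column to the block. A new column has a nonzero entry in the new row. Hence restriction $\ker P_{E'}\to\ker P_E$ is injective whenever $E\subset E'$.

The minimum $r$ is attained by some $E_0$ on an open interval $U$ where $P_{E_0}$ is constant. For every $\xi$, the integers $j$ with $\xi+j\alpha\in U+\Z$ have gaps bounded independently of $\xi$. By \eqref{eq-cov}, there is therefore an $R$ such that every interval with at least $R$ rows contains a translate of $E_0$ whose block has nullity $r$. So all these intervals have nullity exactly $r$, and the restriction maps between their kernels are bijective. Every column meets some row, because $L>\alpha$, and the first assertion follows.

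Finally, $r\leq D-1<Nb$ by \eqref{eq-fwd} and \eqref{eq-bwd}. The last assertion holds because the blocks are piecewise constant.
\end{proof}

\begin{lemma}\label{lem-frame}
If $r=0$, then $\cG_\sigma(B_N,a,b)$ is a frame.
\end{lemma}

\begin{proof}
Take $E_0$ and $U$ as above. Some maximal minor of the block is a nonzero polynomial. After shrinking $U$, the corresponding block of $P(\xi)$ has a left inverse that is uniformly bounded for $\xi\in U$. Its columns include $D-1$ consecutive ones.

Given $\xi$ and $k$, a translate of such a block occurs in $P(\xi)$ at a bounded distance to the left of column $k$. For any numerical sequence $c$, it bounds $D-1$ consecutive entries of $c$ by nearby entries of $P(\xi)c$. From there we reach $c_k$ by a bounded number of the rows \eqref{eq-fwd} at $w=\xi$, whose leading coefficients are at least $\eta^n$. Hence
\[
|c_k|^2\leq C\sum_{j:\,|\xi+j\alpha-k|\leq C}|(P(\xi)c)_j|^2
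\]
with $C$ independent of $\xi$, $k$ and $c$. Sum over $k$ and apply \eqref{eq-RS}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-nopoles}]
We may assume $r\geq1$. Let $\mathcal O$ be the ring of rational functions without a pole at $w_0$, and put
\[
\cM_k(s,w_0)=\{c\in K(s):\ c_h\in\mathcal O\text{ for all }h\in I_k\}.
\]
Restriction to $I_k$ is injective on $K(s)$, so this is a free $\mathcal O$-module of rank $r$. By \eqref{eq-cov}, it suffices to prove that $\cM_0=\cM_1$ for all $s$ and $w_0$.

\smallskip
\emph{Step 1: the determinant.} Choose a basis of $K(s)$, and let $\Delta_k(w)$ be the vector of $r\times r$ minors of its restriction to $I_k$. Write $\Delta_k=q_k\omega_k$, where $q_k\in\C(w)$ and $\omega_k$ is a vector of polynomials with no common zero. Up to constant factors, $\omega_0$, $\omega_1$ and $q_1/q_0$ depend only on the restriction of $K(s)$ to $I_0\cup I_1$. They are therefore piecewise constant.

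If the basis is an $\mathcal O$-basis of $\cM_k$, then $\Delta_k$ is finite and nonzero at $w_0$. Otherwise a nontrivial constant combination of the basis vectors would vanish at $w_0$ on $I_k$. Its quotient by $w-w_0$ would then belong to $\cM_k$, which is impossible.

It follows that if $\cM_0\subset\cM_1$, then the order of $q_1/q_0$ at $w_0$ is that of the determinant of the inclusion. This order is nonnegative, and it is zero only if $\cM_0=\cM_1$. The same holds with the indices exchanged.

By \eqref{eq-fwd} for column $D$, we have $\cM_0\subset\cM_1$ unless $w_0=\xi-t$. By \eqref{eq-bwd} for column $0$, we have $\cM_1\subset\cM_0$ unless $w_0=\xi+t'$. These two points are distinct. Hence
\begin{equation}\label{eq-ratio}
\frac{q_1}{q_0}=\mathrm{const}\cdot\frac{(w-\xi-t')^{e'}}{(w-\xi+t)^{e}}\qquad\text{with integers }e,e'\geq0,
\end{equation}
and we must show that $e=e'=0$.

\smallskip
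\emph{Step 2: continuity at $w=\xi$.} No leading coefficient in \eqref{eq-fwd} or \eqref{eq-bwd} vanishes at $w=\xi$, so $\cM_k(s,\xi)$ does not depend on $k$. Let $W(s)$ be the set of values of its elements at $w=\xi$. By Step 1, this is an $r$-dimensional space of solutions of $P(\xi)c=0$.

We claim that $W(\xi^+)=W(\xi^-)$. The two frozen matrices agree outside finitely many rows. By Lemma~\ref{lem-finite}, $K(\xi^+)$ and $K(\xi^-)$ therefore have the same restriction to $I_k$ for $k$ sufficiently negative. So do $W(\xi^+)$ and $W(\xi^-)$. A solution of $P(\xi)c=0$ is determined by its restriction to $I_k$, and the claim follows.

With Euclidean norms, define
\[
\Psi(\xi)=\left.\log\frac{\|\Delta_1(w)\|}{\|\Delta_0(w)\|}\right|_{w=\xi}.
\]
The quotient does not depend on the basis. Taking an $\mathcal O$-basis at $w_0=\xi$, we see that its value is finite, positive and determined by $W(\xi^\pm)$. Thus $\Psi$ is well defined, continuous and piecewise $C^1$. It has period $\alpha$ by \eqref{eq-cov}, since $|\theta|=1$.

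\smallskip
\emph{Step 3: the sign of the derivative.} Let $\chi_k(\xi)$ be the derivative of $\log\|\omega_k(w)\|$ along the real axis at $w=\xi$, computed at the site $\xi^+$. This function is piecewise continuous. By \eqref{eq-cov} it has period $\alpha$, and $\chi_1(\xi)=\chi_0(\xi-1)$. From \eqref{eq-ratio} we get, outside a locally finite set,
\[
\Psi'(\xi)=\chi_0(\xi-1)-\chi_0(\xi)-\frac{e}{t}-\frac{e'}{t'} ,
\]
where $e,e',t,t'$ depend on $\xi$. Integrating over a period gives
\[
\int_0^\alpha\left(\frac et+\frac{e'}{t'}\right)d\xi=0 .
\]
Since $t,t'>0$, we have $e=e'=0$ for almost every $\xi$. As $q_1/q_0$ is piecewise constant in the site up to a constant factor, $e=e'=0$ at every site.
\end{proof}

We can now pass from the frozen matrices back to $P(\xi)$.

\begin{proof}[Proof of Theorem~\ref{thm-structure}]
By Lemma~\ref{lem-frame}, $r\geq1$. Clear denominators on $I_0$ and apply Proposition~\ref{prop-nopoles}. This shows that each $K(s)$ contains nonzero sequences of polynomials. The leading coefficients in \eqref{eq-fwd} and \eqref{eq-bwd} have degree exactly $n$. So the degree $\sup_k\deg c_k$ of such a sequence is finite and is attained on every $I_k$.

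Let $d$ be the least degree that occurs at any site. Let $V(s)$ be the complex vector space of polynomial elements of $K(s)$ of degree at most $d$. Whether an element of $K(s)$ lies in $V(s)$ can be tested on any $I_k$. Hence the restriction of $V(s)$ to any finite set of columns is piecewise constant. The dimension of $V(s)$ is also invariant under the dense group $\alpha\Z+\Z$, so it is a constant $r_0\geq1$.

The minimality of $d$ has the following consequence:
\begin{equation}\label{eq-inj}
c\in V(\xi^\pm)\text{ and }c(\xi)=0\quad\Longrightarrow\quad c=0 .
\end{equation}
Indeed, $c/(w-\xi)$ would otherwise be a nonzero polynomial solution of smaller degree. In particular $V(s)$ embeds in $W(s)$, and $r_0\leq r<Nb$.

Next we cross a point $\xi$. Let $c\in V(\xi^-)$. By Lemma~\ref{lem-finite}, there is a $c'\in K(\xi^+)$ that agrees with $c$ for all sufficiently negative $k$. There is also a $c''\in K(\xi^+)$ that agrees with $c$ for all sufficiently positive $k$. Both lie in $V(\xi^+)$.

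The numerical sequences $c(\xi)$, $c'(\xi)$ and $c''(\xi)$ are annihilated by $P(\xi)$, and each of the last two agrees with the first on some $I_k$. So all three are equal, and \eqref{eq-inj} gives $c'=c''$. We have obtained an isomorphism
\begin{equation}\label{eq-glue}
V(\xi^-)\to V(\xi^+),\quad c\mapsto c',\qquad\text{characterized by }c'(\xi)=c(\xi),
\end{equation}
and $c'-c$ has finite support.

Now let $c\in\cV$. Write $c[\xi^\pm]$ for the sequence of polynomials that represent the $c_k$ just to the right or left of $\xi$. Then $c[s]\in V(s)$. By continuity, $c[\xi^-]$ and $c[\xi^+]$ correspond under \eqref{eq-glue}. This proves the last assertion of the theorem.

It remains to check that $c\mapsto c[0^+]$ is a bijection from $\cV$ onto $V(0^+)$. Suppose $c[0^+]=0$. By \eqref{eq-inj}, the vanishing of the entries in $I_0$ propagates across each of their breakpoints. Hence $c=0$.

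Conversely, start from an element of $V(0^+)$. Keep its restriction to $I_0$ fixed on each interval where $V(s)|_{I_0}$ is constant, and use \eqref{eq-glue} at the endpoints. This selects an element $c[s]\in V(s)$ for every site. Each of its entries is piecewise constant in $s$, because $V(s)|_I$ is piecewise constant for every finite $I\supset I_0$ and restriction to $I_0$ is injective. The solutions $c[\xi^+](\xi)$ and $c[\xi^-](\xi)$ agree on $I_0$, hence everywhere. Their common value defines the required element of $\cV$. Thus $\dim\cV=r_0$.
\end{proof}

\section{$\cF_\sigma(B_N)$ contains $\Omega_\sigma$}\label{sec3}

Part (ii) of Theorem~\ref{thm-main} is the contrapositive of the next statement.

\begin{thm}\label{thm-shear}
If $\cG_\sigma(B_N,a,b)$ is not a frame, then $r_0\sigma/b\in\Z$ for some integer $1\leq r_0<Nb$.
\end{thm}

\begin{proof}
Let $\cV$ be the space in Theorem~\ref{thm-structure} and let $r_0=\dim\cV$. By \eqref{eq-cov}, the formulas
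\[
(U_1c)_k(\xi)=\theta^{-k}c_k(\xi+\alpha),\qquad(U_2c)_k(\xi)=c_{k+1}(\xi+1)
\]
define invertible operators on $\cV$. They satisfy $U_1U_2=\theta\,U_2U_1$. Taking determinants gives $\theta^{r_0}=1$.
\end{proof}

\section{$\cF_\sigma(B_N)$ contains $\Lambda\setminus\Gamma_N$}\label{sec4}

The remaining parts of Theorem~\ref{thm-main} come from the following result.

\begin{thm}\label{thm-arcs}
Suppose that $\cG_\sigma(B_N,a,b)$ is not a frame, and that $b,\sigma$ are not a pair of integers with $\gcd(b,\sigma)>1$. Then $a$ and $b$ are both irrational, and there are integers $1\leq m\leq N$, $J\geq1$ and $p$ such that
\begin{equation}\label{eq-res}
|mb-p|=J(1-ab),\qquad\frac1a\leq\frac Jm+\frac2N .
\end{equation}
If $b>1$ and $N\geq8$, one can take $J(1-ab)<1$. If $b>1$ and $\sigma=0$, then $b(1-ab)<1$.
\end{thm}

The proof rests on a finitely supported vector whose image under $P(\xi)$ is very sparse.

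\begin{prop}\label{prop-sparse}
Under the hypotheses of Theorem~\ref{thm-arcs}, there are $\xi\in\R$ and a nonzero finitely supported $v\in\C^\Z$ such that $P(\xi)v$ vanishes outside the knot rows of $\xi$.
\end{prop}

We first identify the elements of $\cV$ that have no breakpoints. The argument uses the Strang--Fix identities. Let $b$ be an integer, $\zeta^b=1$, and let $q$ be a nonzero polynomial of degree less than $N$. Then
\begin{equation}\label{eq-SF}
\sum_kq(k)\zeta^kg(t-k)\quad\text{is}\quad
\begin{cases}\text{identically zero}&\text{if }\zeta\neq1,\\ \text{a nonzero polynomial}&\text{if }\zeta=1.\end{cases}
\end{equation}
This follows from Poisson summation, since $\hat g(0)\neq0$ and $\hat g$ vanishes to order $N$ at the nonzero multiples of $1/b$.

\begin{lemma}\label{lem-smooth}
If $\cV$ contains a nonzero sequence of polynomials, then $b$ and $\sigma$ are integers with $\gcd(b,\sigma)>1$. Conversely, for such $b$ and $\sigma$ the system $\cG_\sigma(B_N,a,b)$ is not a frame.
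\end{lemma}

\begin{proof}
Let $c$ be such a sequence, so that $P(s;w)c(w)=0$ at every site. Subtract row $j$ at $\xi^-$ from row $j$ at $\xi^+$ and cancel the factor $(w-\xi)^n$. We obtain
\[
\sum_{k,l:\ k+lb=\xi+j\alpha}(-1)^l\binom Nl\theta^{jk}c_k(w)=0\qquad\text{for all }\xi,\ j,\ w .
\]
Fix a real $w$ with $c(w)\neq0$, and put $\nu_j=\sum_k\theta^{jk}c_k(w)\delta_k$. The last identity says that $(1-T_b)^N\nu_j=0$.

Multiply this equation by $e^{2\pi it}$. Since $\nu_j$ is supported on $\Z$, we also get $(1-e^{2\pi ib}T_b)^N\nu_j=0$. If $b\notin\Z$, the polynomials $(1-x)^N$ and $(1-e^{2\pi ib}x)^N$ are coprime. This forces $\nu_j=0$, a contradiction. So $b\in\Z$.

The equation for $j=0$ now gives $c_k(w)=\sum_{\zeta^b=1}q_\zeta(k)\zeta^k$ with $\deg q_\zeta<N$. Choose $\zeta$ with $q_\zeta\neq0$. The equation for $j=1$ gives $(\theta\zeta)^b=1$. Hence $\theta^b=1$, that is, $\sigma\in\Z$.

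Suppose $\gcd(b,\sigma)=1$. Then $\theta$ is a primitive $b$-th root of unity, and $\theta^j\zeta=1$ for all $j$ in a residue class modulo $b$. For these $j$, the function $\sum_k\theta^{jk}c_k(w)g(t-k)$ is one and the same nonzero polynomial in $t$, by \eqref{eq-SF}. But it vanishes at the infinitely many points $w+j\alpha$, which is impossible.

Conversely, let $\gcd(b,\sigma)>1$. Then some $b$-th root of unity $\zeta$ is not a power of $\theta$. By \eqref{eq-SF}, the sequence $(\zeta^k)$ is annihilated by every $P(\xi)$. Its truncations to $|k|\leq\kappa$ have norms tending to infinity as $\kappa\to\infty$, while their images stay bounded uniformly in $\xi$. Taking these truncations as $f_x$ in \eqref{eq-RS} shows that there is no lower frame bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sparse}]
Take a nonzero $c\in\cV$. By Lemma~\ref{lem-smooth}, some entry of $c$ has a breakpoint $\xi$. By Theorem~\ref{thm-structure}, $u=c[\xi^+]-c[\xi^-]$ is a nonzero finitely supported sequence of polynomials. Outside the knot rows the two frozen matrices at $\xi$ coincide, so those rows annihilate $u$. Divide $u$ by the largest power of $w-\xi$ that divides all its entries, and evaluate at $w=\xi$. The result is the required $v$.
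\end{proof}

Fix $\xi$ and $v$ as in Proposition~\ref{prop-sparse}, and put $t_j=\xi+j\alpha$. Let $k_0$ and $k_1$ be the first and last indices in the support of $v$. Define $j_0$ and $j_1$ by
\begin{equation}\label{eq-ends}
t_{j_0}-k_0\in(0,\alpha],\qquad t_{j_1}-k_1\in[L-\alpha,L).
\end{equation}
Each of the entries $j_0$ and $j_1$ of $P(\xi)v$ consists of exactly one nonzero term. So $j_0$ and $j_1$ are knot rows.

Next set
\[
y_i=t_{j_0+i}-k_0-i=y_0-i\eps ,
\]
and let $\rho\geq0$ be the largest integer with $y_\rho>0$. Then $y_\rho\leq\eps$. Since $\rho\eps<y_0\leq\alpha$, we also have
\begin{equation}\label{eq-rho}
(\rho+1)\eps<1 .
\end{equation}
The $\rho+1$ rows that follow $j_0$ involve only $\rho$ new entries of $v$. The next lemma shows that they cannot all be satisfied.

\begin{lemma}\label{lem-run}
Let $b>1$. Assume either that $N\geq8$, or that $\sigma=0$ and $\rho+1\leq b$. Then $(P(\xi)v)_{j_0+i}\neq0$ for some $1\leq i\leq\rho+1$.
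\end{lemma}

\begin{proof}
Suppose that all these entries vanish. Write $z_i=v_{k_0+i}$, so that $z_0\neq0$, and put $y'=y_\rho+\alpha\in(0,1]$. For
\[
(i,y)=(1,y_1),\ \dots,\ (\rho,y_\rho),\ (\rho,y')
\]
we then have an equation
\begin{equation}\label{eq-row}
\sum_{h=0}^{i}\gamma_h\,g(y+h)\,z_{i-h}=0,\qquad|\gamma_h|=1,
\end{equation}
where the $\gamma_h$ are powers of $\theta$ that depend on the row.

\smallskip
\emph{The case $\sigma=0$, $\rho+1\leq b$.} The points $x_i=t_{j_0+i}-k_0$, $1\leq i\leq\rho+1$, lie in $(0,\rho+1]$, where $g(x)=x^n$. So the function $\sum_{h=0}^\rho z_h(x-h)_+^n$ vanishes at all of them. On $(-\infty,\rho+1]$ this function is a nontrivial combination of $B_N(x-h)$, $0\leq h\leq\rho$, by a triangular change of basis.

The Schoenberg--Whitney theorem \cite{SW} states that, for increasing points $x_i$, the matrix $[B_N(x_{i+1}-h)]_{0\leq i,h\leq\rho}$ is invertible if and only if its diagonal entries are nonzero. Here $x_{i+1}-i\in(0,2)\subset(0,N)$, so the matrix is invertible. This is a contradiction.

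\smallskip
\emph{The case $N\geq8$.} If $\rho=0$, then \eqref{eq-row} reads $g(y')z_0=0$, which is false. So $\rho\geq1$. Hence $\eps<y_0\leq\alpha$, and $\eps<1/2$. For $0<y\leq1$ we have $g(y)=y^n$ and
\begin{equation}\label{eq-low}
g(1+y)\geq(1+y)^n-Ny^n\geq(1-N2^{-n})(1+y)^n\geq\tfrac{15}{16}(1+y)^n .
\end{equation}
Put $X(y)=(1+1/y)^n$. We prove by induction on $i\geq1$ that each equation \eqref{eq-row} implies
\begin{equation}\label{eq-growth}
\tfrac12X(y)|z_{i-1}|\leq|z_i|\leq\tfrac32X(y)|z_{i-1}| .
\end{equation}

Assume this for the smaller indices. Let $A_h=(y+h)^n|z_{i-h}|$ for $1\leq h\leq i$. Since $y\geq y_i$, the induction hypothesis gives, for $1\leq h<i$,
\[
\frac{A_{h+1}}{A_h}\leq2\left(\frac{y_i+h+1}{y_i+h}\cdot\frac{y_{i-h}}{1+y_{i-h}}\right)^n .
\]
We claim that the product in parentheses is at most $3/4$. For $h\geq2$ it is at most $\frac32\cdot\frac12$. For $h=1$ we have $y_{i-1}=y_i+\eps$, and the claim is equivalent to
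\[
y_i(y_i+\eps)+2y_i+5\eps\leq3 .
\]
In this case $i\geq2$, so $y_i\leq y_0-2\eps\leq1-3\eps$. The left side is then at most $3y_i+5\eps<3$, as required.

Thus $A_{h+1}\leq2(3/4)^7A_h<0.27A_h$, and therefore $\sum_{h\geq2}A_h\leq\frac38A_1$. Now \eqref{eq-row}, \eqref{eq-low} and the bound $g(t)\leq t^n$ give
\[
\left(\tfrac{15}{16}-\tfrac38\right)A_1\leq y^n|z_i|\leq\left(1+\tfrac38\right)A_1 .
\]
This proves \eqref{eq-growth}.

Apply \eqref{eq-growth} with $i=\rho$ to both $y=y_\rho$ and $y=y'$. Since $z_{\rho-1}\neq0$, we find $X(y_\rho)\leq3X(y')$. On the other hand $y_\rho\leq\eps<1/2$ and $y'>2y_\rho$, so
\[
\frac{X(y_\rho)}{X(y')}>\left(\frac{2y_\rho+2}{2y_\rho+1}\right)^n>\left(\frac32\right)^7>3 .
\]
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-arcs}]
By \eqref{eq-ends},
\begin{equation}\label{eq-length}
(j_1-j_0)\alpha\geq L-2\alpha>0 .
\end{equation}
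So $\xi$ has two distinct knot rows. Suppose $t_j=k+lb$ and $t_{j'}=k'+l'b$ with $j\neq j'$. Then
\[
(l-l')b=(j-j')\alpha-(k-k'),
\]
and $l\neq l'$ because $\alpha$ is irrational.

Let $m$ be the least positive integer with $mb\in\alpha\Z+\Z$, and write $mb=j_*\alpha+k_*$. It follows that $m\leq N$ and $j_*\neq0$. It also follows that any two knot rows satisfy
\[
(l-l',\ j-j',\ k-k')=h\,(m,\ j_*,\ -k_*)\qquad\text{for an integer }h\text{ with }|h|\leq N/m .
\]
Put $J=|j_*|$ and $p=j_*+k_*$. Then $|mb-p|=J\eps$. Moreover $j_1-j_0\leq NJ/m$, so \eqref{eq-length} gives $1/a\leq J/m+2/N$. This is \eqref{eq-res}.

Since $j_*\neq0$, the number $b$ is irrational. Suppose that $a$ is rational. Then $(m-j_*a)b=k_*$ forces $k_*=0$. Hence all knot rows have the form $t_j=\kappa+lb$ with the same integer $\kappa$. By \eqref{eq-ends}, $t_{j_0}$ is not an integer. So $t_{j_0}\geq\kappa+b$, and $k_0\geq\kappa+b-\alpha>\kappa$. Likewise $t_{j_1}\leq\kappa+L$ gives $k_1\leq\kappa+\alpha$, so $k_1\leq\kappa$. This contradicts $k_0\leq k_1$, so $a$ is irrational.

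Now let $b>1$. Whenever Lemma~\ref{lem-run} applies, it produces a knot row at distance at most $\rho+1$ from $j_0$ and different from $j_0$. Then $J\leq\rho+1$, and $J\eps<1$ by \eqref{eq-rho}. This covers $N\geq8$.

Finally, let $\sigma=0$. If $b<\rho+1$, then $b\eps<1$ by \eqref{eq-rho}. Otherwise Lemma~\ref{lem-run} gives $J\eps<1$. Then \eqref{eq-res} gives $b/\alpha\leq J+1<1+1/\eps$, and so $b\eps<\alpha(1+\eps)=1-\eps^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (ii) is Theorem~\ref{thm-shear}. Parts (i) and (iv) follow from Theorem~\ref{thm-arcs}. Part (iii) follows from Theorem~\ref{thm-arcs} together with Lemma~\ref{lem-smooth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\Gamma_{m,J,p}$ contains a point with $ab\leq1-\delta$, then $J<1/\delta$, $b<1/a\leq J+1$ and $|p|\leq Nb+1$. Only finitely many triples $(m,J,p)$ satisfy these bounds.

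Now let $(a,b)\in\Lambda\cap\Gamma_{m,J,p}$ with $ab<2/3$. Then $J\leq2$ and $1/a>3/2$. Since $2/N\leq1/4$, this forces $J=2$ and $m=1$. Hence $1/a\leq9/4$ and $1<b<3/2$. As $|b-p|=2(1-ab)$ lies in $(2/3,1)$, we get $p=2$, and then $a=1/2$. So $(a,b)\in\cF(B_N)$ by Theorem~\ref{thm-main}(iii).
\end{proof}

\begin{rem}
\begin{enumerate}
\item By Theorem~\ref{thm-main}(ii), for each $(a,b)\in\Omega$ only finitely many shears modulo $b$ can fail, and they belong to an explicit list. Part (iii) shows that nonzero shears from this list do sometimes fail, for example $b=4$, $\sigma=2$.
\item The hypothesis $N\geq8$ enters the proof of Theorem~\ref{thm-arcs} only through Lemma~\ref{lem-run}. For $2\leq N\leq7$, the possible exceptions with $b\notin\Z$ still lie on the curves \eqref{eq-res}, but we do not prove that these can be reduced to a locally finite family.
\item For $\sigma=0$ the operators $U_1$ and $U_2$ commute, so they have a common eigenvector in $\cV$. A failure of the frame property in $\Omega$ therefore produces numbers $\lambda,\mu\neq0$ and a nonzero continuous piecewise polynomial $F$ with
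\[
F(\xi+\alpha)=\mu F(\xi),\qquad\sum_{k\in\Z}\lambda^kF(\xi-k)g(\xi-k)=0\quad(\xi\in\R).
\]
To finish the conjecture on $\Lambda$ for $N\geq8$, it would suffice to exclude this identity on the arcs $\Gamma_N$. We know of no point of $\Lambda$ at which it holds.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFKO} A.~G.~D. Atindehou, C.~Frederick, Y.~B. Kouagou and K.~A. Okoudjou, \emph{On the frame set of the second-order B-spline}, arXiv:1806.05614.

\bibitem{AKO} A.~G.~D. Atindehou, Y.~B. Kouagou and K.~A. Okoudjou, \emph{Frame sets for generalized $B$-splines}, arXiv:1804.02450.

\bibitem{BK} Y.~Belov and A.~Kulikov, \emph{Frames for compactly supported functions with irrational density}, arXiv:2512.04594.

\bibitem{BKL} Y.~Belov, A.~Kulikov and Y.~Lyubarskii, \emph{Gabor frames for rational functions}, Invent. Math. \textbf{231} (2023), 431--466.

\bibitem{Ch} O.~Christensen, \emph{Six problems in frame theory}, arXiv:1308.5065.

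\bibitem{CKK} O.~Christensen, H.~O. Kim and R.~Y. Kim, \emph{On Gabor frames generated by sign-changing windows and B-splines}, arXiv:1503.02160.

\bibitem{DS} X.-R. Dai and Q.~Sun, \emph{The $abc$-problem for Gabor systems}, Mem. Amer. Math. Soc. \textbf{244} (2016).

\bibitem{TP} J.~de Dios Pont, K.~Gr\"ochenig, L.~Liehr, I.~Shafkulovska and M.~A. Taylor, \emph{Gabor frames of totally positive functions: a complete characterization}, arXiv:2608.04992.

\bibitem{FP} M.~Faulhuber and P.~Petersen, \emph{The frame set of the first Hermite function}, arXiv:2609.02610.

\bibitem{GS1} R.~Ghosh and A.~A. Selvan, \emph{On Gabor frames generated by B-splines, totally positive functions, and Hermite functions}, arXiv:2304.11322.

\bibitem{GS2} R.~Ghosh and A.~A. Selvan, \emph{Obstructions for Gabor frames of the second order B-spline}, arXiv:2310.01141.

\bibitem{Gr1} K.~Gr\"ochenig, \emph{The mystery of Gabor frames}, J. Fourier Anal. Appl. \textbf{20} (2014), 865--895.

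\bibitem{Gr2} K.~Gr\"ochenig, \emph{Partitions of unity and new obstructions for Gabor frames}, arXiv:1507.08432.

\bibitem{HL} M.~Hasannasab and J.~Lemvig, \emph{The zero set of the Zak transform of B-splines with applications to Gabor frames}, arXiv:2609.13116.

\bibitem{He} M.~R. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. \textbf{58} (1983), 453--502.

\bibitem{KS} T.~Kloos and J.~St\"ockler, \emph{Zak transforms and Gabor frames of totally positive functions and exponential B-splines}, arXiv:1311.7359.

\bibitem{Le} J.~Lemvig, \emph{A new family of hyperbolic slits in the Gabor frame set of B-spline generators}, arXiv:2601.07642.

\bibitem{LN} J.~Lemvig and K.~H. Nielsen, \emph{Counterexamples to the B-spline conjecture for Gabor frames}, J. Fourier Anal. Appl. \textbf{22} (2016), 1440--1451.

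\bibitem{RS} A.~Ron and Z.~Shen, \emph{Weyl--Heisenberg frames and Riesz bases in $L_2(\R^d)$}, Duke Math. J. \textbf{89} (1997), 237--282.

\bibitem{SW} I.~J. Schoenberg and A.~Whitney, \emph{On P\'olya frequency functions. III}, Trans. Amer. Math. Soc. \textbf{74} (1953), 246--259.

\bibitem{SF} A.~Stangl and C.~Frederick, \emph{The frameset of the second-order B-spline along $ab=1/q$}, arXiv:2609.00481.

\end{thebibliography}

\end{document}
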